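\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[linktocpage,colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\C}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\,:\,}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\mm}{m}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PG}{PG}

\title{Large equidistant subspace codes and Deza's conjecture}
\author{Claude}
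\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a family of $k$-dimensional subspaces of $\Fq^n$, any two of which meet in dimension exactly $t$, and put $r=k-t$. We prove that if the family has at least $8q^{2r}/(q-1)$ members, then some subspace lies at subspace distance $r$ from all of them. This is a $q$-analogue of Deza's theorem on equidistant codes. The threshold depends only on $q$ and $r$, and for $r=2$ it is optimal up to the constant. The proof attaches two weight functions to the pairwise intersections and the pairwise sums, and finds a gap in their values.
We deduce that the conjecture attributed to Deza, by which a family that is not a sunflower has at most $(q^{k+1}-1)/(q-1)$ members, is true for every $q$ when $2t\ge k+2$, and for every $q\ge8$ when $2t\ge k$. If $2t\ge k+3$, or if $2t\ge k$ and $q\ge 9$, the largest such families are exactly the duals of maximum partial spreads. For $t=1$ we improve the bound of Blokhuis, De Boeck and D'haeseleer by a factor of order $q^{5/6}$.
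\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A code is equidistant if all the distances between distinct codewords are equal. In the Hamming metric, large equidistant codes have a very simple shape. Deza \cite{deza} proved that a binary equidistant code with distance $2r$ and more than $r^2+r+2$ codewords has a center, that is, a word at distance $r$ from every codeword; see also \cite{dezafrankl}. In particular, a large family of $k$-sets with constant intersection size is a sunflower.

The corresponding objects for vector spaces are the families of $k$-dimensional subspaces of $\Fq^n$ which pairwise meet in dimension exactly $t$. They were first studied in finite geometry \cite{bem,eisfeld}, and then as subspace codes \cite{etzionraviv,gorlaravagnani}, following the use of such codes in network coding \cite{kk}; see \cite[Section 9.1]{kurz} for a survey. Such a family is a \emph{sunflower} if all the pairwise intersections coincide. The main problem is to determine the largest size $M_q(k,t)$ of a family which is not a sunflower, where $1\le t<k$ and $n$ is arbitrary. Treating subspaces as sets of points, Etzion and Raviv \cite[Theorem 1]{etzionraviv} obtained the \emph{sunflower bound}
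\begin{equation}\label{eq:sunflower}
M_q(k,t)\le\Big(\frac{q^k-q^t}{q-1}\Big)^2+\frac{q^k-q^t}{q-1}+1,
\end{equation}
which has order $q^{2k-2}$. A conjecture attributed to Deza \cite[Conjecture 1]{etzionraviv} predicts the much smaller bound
\begin{equation}\label{eq:deza}
M_q(k,t)\le\frac{q^{k+1}-1}{q-1}.
\end{equation}

Some restriction on the parameters is needed in \eqref{eq:deza}. For $(q,k,t)=(2,3,1)$ its right-hand side is $15$, whereas a family of size $16$ was found in \cite{etzionraviv} and one of size $20$ in \cite{bartolipavese}. On the positive side, the only general case of \eqref{eq:deza} that we know from the literature is the classical one $t=k-1$. The improvements of \eqref{eq:sunflower} have concentrated on $t=1$. Bartoli, Riet, Storme and Vandendriessche \cite{brsv} lowered it by about $q^{k-1}$, and Blokhuis, De Boeck and D'haeseleer \cite{bdd} proved that
\begin{equation}\label{eq:bdd}
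M_q(k,1)\le\Big(\frac{2}{\sqrt[6]{q}}+\frac4{\sqrt[3]q}-\frac5{\sqrt q}\Big)\Big(\frac{q^k-1}{q-1}\Big)^2\qquad\text{for } k\ge4,\ q\ge9.
\end{equation}

\bigskip

\noindent\textbf{Our contribution.} We prove a $q$-analogue of Deza's theorem in which, as in the original, the threshold depends on the distance and not on the size of the codewords. Let $r=k-t$. We call a family a \emph{star} if some subspace is at subspace distance $r$ from all its members. Theorem \ref{thm:main} states that every family with at least
\[
\frac{8q^{2r}}{q-1}
\]
members is a star. For $r=2$ only the constant $8$ can be improved; see Example \ref{ex:klein}.

Stars are described by partial spreads, and this allows us to prove in Theorem \ref{thm:deza} that \eqref{eq:deza} holds whenever $q^{2t-k+1}\ge 8$. This includes all fields when $2t\ge k+2$, and all $q\ge8$ when $2t\ge k$. Note that the counterexamples mentioned above have $2t=k-1$. Under the slightly stronger condition $(q-1)q^{2t-k}\ge8$ we also identify the extremal families. For $2t<k$ we do not determine $M_q(k,t)$, but the order of the upper bound drops from $q^{2k-2}$ to $q^{2k-2t-1}$. In particular, the first factor in \eqref{eq:bdd} can be replaced by $8/q$; see Corollary \ref{cor:small_t}. We finally obtain the optimal equidistant codes in a fixed Grassmannian and the maximum size of an equidistant rank-metric code, when the distance is small enough; see Corollaries \ref{cor:optimal} and \ref{cor:rank}.

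Our approach can be phrased in terms of the correspondence of Neri, Santonastaso and Zullo \cite{nsz}. They view a tuple of subspaces as a sum-rank metric code, whose weights are given by hyperplane sections, and they merge the subspaces into one multiset in order to obtain a Hamming-metric code. Our weight functions match those obtained by applying these two steps, with extension degree one, to the tuple of all pairwise intersections of the family and to the same tuple for the dual family. In the resulting codes every codeword has either very small or almost full weight. The codewords of small weight then form a subspace, which is the candidate for the center.

The estimates rely on the Gram matrix of the characteristic functions, a tool which is standard in proofs of Fisher's inequality and of Deza's theorem. Incidences inside the span of two members were already counted in \cite{bdd}. Obtaining a subgroup from a gap in an autocorrelation function is a familiar argument in harmonic analysis and additive combinatorics; compare \cite{fournier}.

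\bigskip

\noindent\textbf{Outline.} Section \ref{sec:2} introduces stars and describes their structure. In Section \ref{sec:3} we attach two sum-rank metric codes to an equidistant code and prove general inequalities for their weights. Section \ref{sec:4} contains the proof of the main theorem, and Section \ref{sec:5} its applications. Some questions which remain open are listed in Section \ref{sec:6}.

\bigskip

\noindent\textbf{Notation.} Throughout, $q$ is a prime power and $V=\Fq^n$. Orthogonal spaces are taken with respect to the standard bilinear form on $V$, and $v^\perp$ stands for $\langle v\rangle^\perp$. A $k$-space is a subspace of vector dimension $k$, and a point is a $1$-space. The characteristic function of $S\subseteq V$ is $\one_S$. For real functions $f,g$ on $V$ we write
\[
f(S)\coloneqq\sum_{x\in S}f(x),\qquad (f,g)\coloneqq\sum_{x\in V}f(x)g(x),\qquad \|f\|^2\coloneqq(f,f).
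\]

\section{Equidistant codes, sunflowers and stars}\label{sec:2}

\subsection{Equidistant codes}
The \textbf{subspace distance} of two subspaces $A,B$ of $V$ is
\[
\dd(A,B)\coloneqq\dim A+\dim B-2\dim(A\cap B).
\]
It is a metric, and $\dd(A^\perp,B^\perp)=\dd(A,B)$; see \cite{kk}.

\begin{definition}
Let $0\le t<k$. An \textbf{equidistant $(k,t)$-code} is a set $\C$ of at least two $k$-spaces of $V$ such that $\dim(A\cap B)=t$ for all distinct $A,B\in\C$. Its \textbf{radius} is $r\coloneqq k-t$, so that distinct members are at distance $2r$. Its \textbf{dual} is $\C^\perp\coloneqq\{A^\perp\st A\in\C\}$.
\end{definition}

\begin{definition}
An equidistant $(k,t)$-code $\C$ of radius $r$ is a \textbf{sunflower} if its members contain a common $t$-space, and a \textbf{dual sunflower} if they lie in a common $(k+r)$-space. It is a \textbf{star} if there is a subspace $Z$, called a \textbf{center}, such that $\dd(A,Z)=r$ for every $A\in\C$.
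\end{definition}

Sunflowers and dual sunflowers are stars. The code $\C^\perp$ is equidistant with the same size and radius as $\C$, and it is a star if and only if $\C$ is a star. The case $r=1$ is classical, and we include the short argument.

\begin{lemma}\label{lem:r1}
Every equidistant code of radius $1$ is a star.
\end{lemma}

\begin{proof}
If $\C$ is not a sunflower, choose distinct $A,B,C\in\C$ with $A\cap B\not\subseteq C$. Then $C\cap A$ and $C\cap B$ are distinct hyperplanes of $C$, so $C\subseteq A+B$. A member $D\not\subseteq A+B$ would meet $A+B$ in dimension at most $k-1$. This would give $D\cap A=D\cap B=D\cap C$, and hence $A\cap B\subseteq C$. Thus all the members lie in $A+B$.
\end{proof}

A \textbf{partial $r$-spread} is a set of $r$-spaces which pairwise meet trivially. Let $E_q(n,r)$ be the largest size of a partial $r$-spread of $\Fq^n$.

\begin{theorem}[see \cite{beutelspacher,nastasesissokho}]\label{thm:spreads}
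Let $n\ge2r$ and let $c$ be the remainder of $n$ modulo $r$. Then
\[
q^{n-r}+1\le\frac{q^n-q^{r+c}}{q^r-1}+1\le E_q(n,r)\le\frac{q^n-1}{q^r-1}.
\]
The second inequality is an equality if $r>(q^c-1)/(q-1)$.
\end{theorem}

\subsection{The structure of stars}
Fix a subspace $Z$ of $V$. To any subspace $A$ we attach
\[
A^+\coloneqq(A+Z)/Z\subseteq V/Z,\qquad A^-\coloneqq(A^\perp+Z^\perp)/Z^\perp\subseteq V/Z^\perp.
\]
Their dimensions are $\dim A-\dim(A\cap Z)$ and $\dim Z-\dim(A\cap Z)$, respectively. Therefore
\begin{equation}\label{eq:pm}
\dim A^++\dim A^-=\dd(A,Z),\qquad \dim A^+-\dim A^-=\dim A-\dim Z.
\end{equation}
In particular, the distances from $Z$ to the $k$-spaces of $V$ all have the same parity. The spaces $A^\pm$ measure the defect in the triangle inequality.

\begin{lemma}\label{lem:triangle}
Let $A,B$ be subspaces of $V$, and put $i=\dim(A^+\cap B^+)$, $j=\dim(A^-\cap B^-)$ and $2\delta=\dd(A,Z)+\dd(B,Z)-\dd(A,B)$. Then
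\[
\max\{i,j\}\le\delta\le i+j.
\]
\end{lemma}

\begin{proof}
Since $A^-\cap B^-=((A\cap Z)+(B\cap Z))^\perp/Z^\perp$, we have
\begin{align*}
j&=\dim Z-\dim(A\cap Z)-\dim(B\cap Z)+\dim(A\cap B\cap Z),\\
\delta&=\dim Z-\dim(A\cap Z)-\dim(B\cap Z)+\dim(A\cap B).
\end{align*}
Hence $\delta-j=\dim(A\cap B)^+$. As $(A\cap B)^+\subseteq A^+\cap B^+$, we get $j\le\delta\le i+j$. Replacing $A,B,Z$ by their orthogonal spaces preserves $\delta$ and exchanges $i$ and $j$, so $i\le\delta$ as well.
\end{proof}

\begin{proposition}\label{prop:stars}
Let $\C$ be an equidistant $(k,t)$-code of radius $r$ which is a star. Then one of the following holds.
\begin{enumerate}
\item $\C$ is a sunflower and $|\C|\le E_q(n-k+r,r)$.
\item $\C$ is a dual sunflower and $|\C|\le E_q(k+r,r)$.
\item $|\C|<q^k$.
\end{enumerate}
The bounds in (1) and (2) are attained whenever $1\le r\le\min\{k,n-k\}$.
\end{proposition}

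\begin{proof}
Let $Z$ be a center. By \eqref{eq:pm}, the numbers $a=\dim A^+$ and $b=\dim A^-$ do not depend on $A\in\C$, and they satisfy $a+b=r$ and $\dim Z=k-a+b$. For distinct $A,B\in\C$, Lemma \ref{lem:triangle} applies with $\delta=0$, and so both $A^+\cap B^+$ and $A^-\cap B^-$ are trivial.

If $b=0$, then every member contains the $t$-space $Z$, and the spaces $A^+$ form a partial $r$-spread of $V/Z$. If $a=0$, then every member lies in the $(k+r)$-space $Z$, and the spaces $A^-$ form a partial $r$-spread of $V/Z^\perp$. In both cases every partial $r$-spread with at least two elements arises in this way. If $a,b\ge1$, the spaces $A^-$ form a partial $b$-spread of $V/Z^\perp$, whence
\[
|\C|\le\frac{q^{k-a+b}-1}{q^b-1}<2q^{k-a}\le q^k.\qedhere
\]
\end{proof}

\begin{example}
Let $\{P_1,\ldots,P_N\}$ be a sunflower of radius $a$ in one space, and let $\{H_1,\ldots,H_N\}$ be a dual sunflower of radius $b$ in another. The spaces $P_i\oplus H_i$ form a star of radius $a+b$. For fixed $q,a,b$ its size can be arbitrarily large, and for large $N$ it is neither a sunflower nor a dual sunflower. Hence such stars must appear in any structure theorem whose threshold depends only on $q$ and $r$.
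\end{example}

The next lemma shows that a code which is not a star cannot contain a large star.

\begin{lemma}\label{lem:substar}
Let $\C$ be an equidistant code of radius $r$ which is not a star, and let $Z$ be any subspace of $V$. Then fewer than $2q^{r+1}/(q-1)$ members of $\C$ are at distance $r$ from $Z$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of these members, which we may assume to be nonempty. As in the previous proof, the spaces $B^+$ with $B\in\mathcal S$ have a common dimension $a$ and pairwise meet trivially. The same holds for the spaces $B^-$, with dimension $b=r-a$.

Since $\C$ is not a star, there is $A\in\C\setminus\mathcal S$. By the triangle inequality and by parity, $\dd(A,Z)=r+2\delta$ for an integer $\delta\ge1$. Then \eqref{eq:pm} gives $\dim A^+=a+\delta$ and $\dim A^-=b+\delta$. For $B\in\mathcal S$ put $i_B=\dim(A^+\cap B^+)$ and $j_B=\dim(A^-\cap B^-)$. By Lemma \ref{lem:triangle} we have $i_B+j_B\ge\delta$, so at least one of the two numbers is positive.

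Suppose that $i_B\ge1$. From $j_B\le b$ we get $i_B\ge\delta-b=\dim A^+-r$. Thus the number of nonzero vectors of $A^+\cap B^+$ is
\[
q^{i_B}-1\ge(q-1)q^{i_B-1}\ge\frac{q-1}{q^{r+1}}\,|A^+|.
\]
These sets of vectors are disjoint for different $B$. Hence fewer than $q^{r+1}/(q-1)$ elements of $\mathcal S$ have $i_B\ge1$. The same argument in $A^-$ bounds the number of those with $j_B\ge1$.
\end{proof}

\section{Associating two sum-rank metric codes}\label{sec:3}

\subsection{Systems and their sections}
We recall the correspondence of \cite{nsz} for extension degree one. A \textbf{system} is a tuple $\cU=(U_1,\ldots,U_\ell)$ of subspaces of $V$; we allow zero subspaces and do not require the $U_i$ to span $V$. Let the columns of $G_i$ be a basis of $U_i$. Then $G=(G_1\mid\ldots\mid G_\ell)$ generates a sum-rank metric code, and the $i$-th block of the codeword $vG$ vanishes exactly when $U_i\subseteq v^\perp$; see \cite[Theorem 3.1]{nsz}. The disjoint union of the point sets of the $U_i$ defines the associated Hamming-metric code \cite[Section 5]{nsz}, in which the codeword given by $v$ has weight $\frac1q\sum_{U_i\not\subseteq v^\perp}|U_i|$. The functions defined next correspond to these objects in normalized form.

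\begin{definition}
The \textbf{measure} and the \textbf{section function} of $\cU$ are
\[
\mu_\cU(x)\coloneqq\frac{|\{i\st x\in U_i\}|}{\sum_i|U_i|},\qquad
s_\cU(v)\coloneqq\frac{\sum_{i\st U_i\subseteq v^\perp}|U_i|}{\sum_i|U_i|}\qquad(x,v\in V).
\]
\end{definition}

Thus $\mu_\cU$ is a probability measure on $V$, and $1-s_\cU$ is a constant multiple of the weight function of the associated Hamming-metric code.

\begin{proposition}\label{prop:system}
Let $\cU$ be a system, let $v,w\in V$ and $\lambda\in\Fq^*$, and let $Z$ be a subspace of $V$. Then:
\begin{enumerate}
\item $\mu_\cU(v^\perp)=\frac1q+\big(1-\frac1q\big)s_\cU(v)$.
\item $s_\cU(0)=1$, $s_\cU(\lambda v)=s_\cU(v)$ and $1-s_\cU(v+w)\le(1-s_\cU(v))+(1-s_\cU(w))$.
\item $\mu_\cU(Z^\perp)=\frac1{|Z|}\sum_{v\in Z}s_\cU(v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The section $U_i\cap v^\perp$ has $|U_i|$ elements if $U_i\subseteq v^\perp$, and $|U_i|/q$ otherwise. This gives (1). Part (2) follows from the definition and from $v^\perp\cap w^\perp\subseteq(v+w)^\perp$. A vector outside $Z^\perp$ is orthogonal to exactly $|Z|/q$ vectors of $Z$. Hence the average of $\mu_\cU(v^\perp)$ over $v\in Z$ is $\frac1q+(1-\frac1q)\mu_\cU(Z^\perp)$, and (3) follows from (1).
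\end{proof}

\subsection{The intersection systems}
For the rest of this section, $\C$ is an equidistant $(k,t)$-code of radius $r$ and size $N$. We put
\[
\Lambda\coloneqq q^k+(N-1)q^t,\qquad \eps\coloneqq\frac{q^r-1}N,\qquad \mm\coloneqq\sum_{A\in\C}\one_A.
\]
Then $\Lambda\ge Nq^t$. Moreover, $\mm(A)=\Lambda$ for each $A\in\C$, and $\|\mm\|^2=N\Lambda$.

\begin{definition}
The \textbf{intersection systems} of $\C$ are
\[
\cU\coloneqq(A\cap B)_{(A,B)\in\C^2},\qquad \cU^*\coloneqq(A^\perp\cap B^\perp)_{(A,B)\in\C^2},
\]
where the pairs with $A=B$ are included. We write
\[
\mu\coloneqq\mu_\cU,\qquad s\coloneqq s_{\cU^*},\qquad \mu^*\coloneqq\mu_{\cU^*},\qquad s^*\coloneqq s_\cU.
\]
\end{definition}

Passing from $\C$ to $\C^\perp$ exchanges $(\mu,s)$ with $(\mu^*,s^*)$. Clearly $\mu(x)=\mm(x)^2/(N\Lambda)$. We have $|A^\perp\cap B^\perp|=q^{n-2k}|A\cap B|$, and $A^\perp\cap B^\perp\subseteq x^\perp$ if and only if $x\in A+B$. Therefore
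\begin{equation}\label{eq:s}
s(x)=\frac1N\sum_{A\in\C}s_A(x),\qquad\text{where}\quad s_A(x)\coloneqq\frac1\Lambda\sum_{B\in\C\st x\in A+B}|A\cap B|\in[0,1].
\end{equation}
The coset $A+x$ meets $B$ in $|A\cap B|$ vectors if $x\in A+B$, and misses it otherwise. Hence $s$ is also the normalized autocorrelation of $\mm$:
\begin{equation}\label{eq:auto}
\sum_{z\in A}\mm(z+x)=\Lambda s_A(x),\qquad \sum_{z\in V}\mm(z)\mm(z+x)=N\Lambda s(x).
\end{equation}

The two sums $\sum_x\mu(x)\mu^*(x^\perp)$ and $\sum_y\mu^*(y)\mu(y^\perp)$ are equal, because both give the measure of the set of orthogonal pairs. By Proposition \ref{prop:system}(1), we can thus define
\begin{equation}\label{eq:rho}
\rho\coloneqq\sum_{x\in V}\mu(x)s(x)=\sum_{y\in V}\mu^*(y)s^*(y).
\end{equation}
This number measures how often a vector in the intersection of two members lies in the sum of two others. We first bound it from below.

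\begin{proposition}\label{prop:rho}
It holds that
\[
\frac{1+(q-1)\rho}{q}\ge\frac N{N+q^{2r}}.
\]
\end{proposition}

\begin{proof}
Let $x\in V$ with $\mm(x)>0$, and define
\[
f\coloneqq\sum_{A\in\C\st x\in A}\one_A,\qquad g(z)\coloneqq\frac1q\sum_{\lambda\in\Fq}\mm(z+\lambda x).
\]
The function $f$ is invariant under translation by multiples of $x$, so $(f,g)=(f,\mm)=\mm(x)\Lambda$. By equidistance and by \eqref{eq:auto},
\[
\|f\|^2=\mm(x)q^t\big(q^r-1+\mm(x)\big),\qquad \|g\|^2=N\Lambda\,\frac{1+(q-1)s(x)}q.
\]
The Cauchy--Schwarz inequality and $\Lambda\ge Nq^t$ now yield
\[
\frac{1+(q-1)s(x)}q\ge\frac{\mm(x)}{q^r-1+\mm(x)}\ge\Big(1+\frac{q^r}{\mm(x)}\Big)^{-1}.
\]
We average this inequality with respect to $\mu$. The mean of $1/\mm(x)$ is $\mm(V)/(N\Lambda)=q^k/\Lambda\le q^r/N$. Since $z\mapsto(1+q^rz)^{-1}$ is convex and decreasing for $z\ge0$, Jensen's inequality gives the claim.
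\end{proof}

\subsection{Local estimates}
The upper bounds will all come from the following form of Bessel's inequality.

\begin{lemma}\label{lem:bessel}
For every real function $u$ on $V$,
\[
\sum_{A\in\C}u(A)^2-\frac{q^t}\Lambda\Big(\sum_{A\in\C}u(A)\Big)^2\le(q^k-q^t)\|u\|^2.
\]
\end{lemma}

\begin{proof}
The Gram matrix of the functions $\one_A$ is $(q^k-q^t)I+q^tJ$, where $J$ is the all-one matrix. Its inverse is $(q^k-q^t)^{-1}(I-\frac{q^t}\Lambda J)$. As $u(A)=(u,\one_A)$, the left-hand side divided by $q^k-q^t$ is the squared norm of the orthogonal projection of $u$ onto the span of the $\one_A$.
\end{proof}

\begin{lemma}\label{lem:variance}
For every $x\in V$,
\[
s(x)(1-s(x))\le\frac1N\sum_{A\in\C}s_A(x)(1-s_A(x))+\eps.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:bessel} to $u(z)=\mm(z+x)$. Here $\|u\|^2=N\Lambda$, and $u(A)=\Lambda s_A(x)$ by \eqref{eq:auto}. Dividing by $N\Lambda^2$ and using $q^t/\Lambda\le1/N$, we obtain
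\[
\frac1N\sum_{A\in\C}s_A(x)^2-s(x)^2\le\frac{q^k-q^t}\Lambda\le\eps.
\]
By \eqref{eq:s}, this is the assertion.
\end{proof}

Fix $A\in\C$. For $x\in A$ we have $s_A(x)=1$. The set $V\setminus A$ is partitioned into the sets $S=(A+\langle x\rangle)\setminus A$, which we call the \textbf{$A$-cells}. They correspond to the points of $V/A$. A member $B$ meets the cell of $x$ if and only if $x\in A+B$, and in this case it meets it in $(q-1)q^t$ vectors. Let $\nu_S$ be the number of members which meet $S$. Then $s_A$ is constant on $S$, with value
\begin{equation}\label{eq:sigma}
\sigma_S\coloneqq\frac{\nu_Sq^t}\Lambda\le\frac{\nu_S}N.
\end{equation}

\begin{lemma}\label{lem:cell}
Every $A$-cell $S$ satisfies
\[
\mu(S)(1-\sigma_S)\le\eps\sigma_S\qquad\text{and}\qquad \sigma_S(1-\sigma_S)\le\frac{\eps q^r}{q-1}.
\]
\end{lemma}

\begin{proof}
If $\nu_S=0$, then $\mu(S)=\sigma_S=0$. Assume that $\nu_S>0$. Let $u=\mm\cdot\one_S$ and $P=\sum_{x\in S}\mm(x)^2=N\Lambda\mu(S)$. Then $\|u\|^2=\sum_{B\in\C}u(B)=P>0$. Only $\nu_S$ of the numbers $u(B)$ are nonzero, so $\sum_Bu(B)^2\ge P^2/\nu_S$. Lemma \ref{lem:bessel} gives
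\[
P^2\Big(\frac1{\nu_S}-\frac{q^t}\Lambda\Big)\le(q^k-q^t)P.
\]
Thus $P(1-\sigma_S)\le(q^k-q^t)\nu_S=(q^r-1)\Lambda\sigma_S$, which is the first inequality.

Next, $|S|=(q-1)q^k$ and $\mm(S)=(q-1)\Lambda\sigma_S$. By the Cauchy--Schwarz inequality,
\[
\mu(S)\ge\frac{\mm(S)^2}{N\Lambda|S|}=\frac{(q-1)\Lambda}{Nq^k}\,\sigma_S^2\ge\frac{q-1}{q^r}\,\sigma_S^2.
\]
Substituting this into the first inequality gives the second.
\end{proof}

\section{Geometry of large equidistant codes}\label{sec:4}

In this section we show that a large equidistant code is a star. We argue by contradiction, so we keep the notation of Section \ref{sec:3} and assume that
\begin{equation}\label{eq:hyp}
r\ge2,\qquad N\ge\frac{8q^{2r}}{q-1},\qquad \C\text{ is not a star}.
\end{equation}
These assumptions hold for $\C^\perp$ too. They imply
\begin{equation}\label{eq:small}
\eps\le\frac{q-1}{8q^r}\le\frac{q-1}{8q^2}\le\frac1{32},\qquad \frac{2q^{r+1}}{q-1}\le\frac N{4q^{r-1}}\le\frac N{4q}.
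\end{equation}
Furthermore $N/(N+q^{2r})\ge8/(q+7)$, and so Proposition \ref{prop:rho} gives
\begin{equation}\label{eq:rholower}
\rho\ge\frac7{q+7}.
\end{equation}
Our aim is to contradict \eqref{eq:rholower}.

\subsection{A gap in the weights}
We show that $s$ is everywhere close to $0$ or to $1$, and that it is much closer on average.

\begin{proposition}\label{prop:gap}
Assume \eqref{eq:hyp}. Then:
\begin{enumerate}
\item For every $x\in V$, either $s(x)<\frac15$ or $s(x)>\frac45$.
\item $\sum_{x\in V}\mu(x)s(x)(1-s(x))\le\frac1{3q}$.
\end{enumerate}
The same statements hold for $\mu^*$ and $s^*$.
\end{proposition}

\begin{proof}
(1) By Lemma \ref{lem:cell} and \eqref{eq:small}, we have $s_A(x)(1-s_A(x))\le\frac18$ for all $A\in\C$ and $x\in V$. Lemma \ref{lem:variance} then gives $s(x)(1-s(x))\le\frac18+\frac1{32}<\frac15\cdot\frac45$.

(2) Fix $A\in\C$ and let $S$ range over the $A$-cells. By Lemma \ref{lem:cell} and \eqref{eq:sigma},
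\[
\sum_{x\in V}\mu(x)s_A(x)(1-s_A(x))=\sum_S\mu(S)\sigma_S(1-\sigma_S)\le\eps\sum_S\sigma_S^2\le\frac\eps{N^2}\sum_S\nu_S^2.
\]
The sum $\sum_S\nu_S^2$ counts the triples formed by two members $B,B'\ne A$ and a common point of the $r$-spaces $(A+B)/A$ and $(A+B')/A$. If these two spaces are distinct, they share at most $(q^{r-1}-1)/(q-1)$ points. If they are equal, they share $(q^{r-1}-1)/(q-1)+q^{r-1}$ points. In the latter case $B'$ lies in the $(k+r)$-space $A+B$, and so it is at distance $r$ from it. By Lemma \ref{lem:substar} and \eqref{eq:small}, for each $B$ this happens for at most $N/(4q^{r-1})$ members $B'$. Hence
\[
\frac1{N^2}\sum_S\nu_S^2\le\frac{q^{r-1}-1}{q-1}+\frac14.
\]
We average over $A$ and use Lemma \ref{lem:variance} and \eqref{eq:small}, obtaining
\[
\sum_{x\in V}\mu(x)s(x)(1-s(x))\le\eps\Big(\frac{q^{r-1}-1}{q-1}+\frac54\Big)\le\frac1{8q}+\frac5{32q}<\frac1{3q}.
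\]
The last assertion follows by applying (1) and (2) to $\C^\perp$.
\end{proof}

\subsection{Existence of a center}
In a large star, $\mm$ is almost parallel to the characteristic function of the center. Under \eqref{eq:hyp}, no subspace comes close to this.

\begin{lemma}\label{lem:angle}
Assume \eqref{eq:hyp}. Then every subspace $Z$ of $V$ satisfies
\[
\frac{\mm(Z)^2}{|Z|}\le\frac{N\Lambda}q.
\]
\end{lemma}

\begin{proof}
For $A\in\C$ we have $|A\cap Z|^2=|Z|\,q^{k-\dd(A,Z)}$. Since $\mm(Z)=\sum_A|A\cap Z|$, it follows that
\[
\frac{\mm(Z)^2}{|Z|}=q^tT^2,\qquad\text{where}\quad T\coloneqq\sum_{A\in\C}q^{(r-\dd(A,Z))/2}.
\]
As $\Lambda=q^t(N+q^r-1)$, we have to show that $qT^2\le N(N+q^r-1)$. Let $e$ be the least distance from $Z$ to a member of $\C$.

If $e\ge r+1$, then $qT^2\le N^2$.

If $e=r-1$, then by the triangle inequality all the members but one are at distance at least $r+1$ from $Z$. Hence $T\le(N+q-1)/\sqrt q$, and
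\[
qT^2\le N\big(N+2(q-1)+(q-1)^2\big)=N(N+q^2-1).
\]
This suffices because $r\ge2$.

If $e\le r-2$, then all the members but one are at distance at least $r+2$, so $T\le q^{r/2}+N/q$. If $e=r$, then by parity every distance is either $r$ or at least $r+2$, and Lemma \ref{lem:substar} gives $T\le 2q^{r+1}/(q-1)+N/q$. In both cases \eqref{eq:small} yields $T\le5N/(4q)$, and so $qT^2\le25N^2/(16q)<N^2$.
\end{proof}

We are now ready to prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\C$ be an equidistant $(k,t)$-code in $\Fq^n$, and let $r=k-t$. If
\[
|\C|\ge\frac{8q^{2r}}{q-1},
\]
then $\C$ is a star.
\end{theorem}

\begin{proof}
Suppose that $\C$ is not a star. By Lemma \ref{lem:r1} we have $r\ge2$, so \eqref{eq:hyp} holds. Define
\[
Z\coloneqq\{x\in V\st s(x)>\tfrac45\}.
\]
By Proposition \ref{prop:system}(2), the set $Z$ contains $0$ and is closed under scalar multiplication, and $s(x+y)>\frac35$ for all $x,y\in Z$. Proposition \ref{prop:gap}(1) then forces $x+y\in Z$. Thus $Z$ is a subspace, and $s<\frac15$ outside $Z$.

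We first bound $\mu(Z)$. The function $g(z)=\frac1{|Z|}\sum_{x\in Z}\mm(z+x)$ is the orthogonal projection of $\mm$ onto the space of functions which are constant on the cosets of $Z$. By \eqref{eq:auto},
\[
\|g\|^2=(g,\mm)=\frac{N\Lambda}{|Z|}\sum_{x\in Z}s(x)>\frac45N\Lambda,
\]
and hence $\|\mm-g\|^2<N\Lambda/5$. On $Z$ the function $g$ equals the mean value $\mm(Z)/|Z|$ of $\mm$. Therefore
\[
\sum_{z\in Z}\mm(z)^2=\frac{\mm(Z)^2}{|Z|}+\sum_{z\in Z}(\mm(z)-g(z))^2,
\]
and Lemma \ref{lem:angle} gives
\begin{equation}\label{eq:muZ}
\mu(Z)\le\frac1q+\frac15.
\end{equation}

\underline{Case $q\le8$:} By \eqref{eq:rholower} and \eqref{eq:muZ},
\[
\frac q{q+7}\ge1-\rho\ge\sum_{x\notin Z}\mu(x)(1-s(x))\ge\frac45\Big(\frac45-\frac1q\Big).
\]
This means that $9q^2-92q+140\ge0$. However, this convex polynomial takes the value $-8$ at $q=2$ and the value $-20$ at $q=8$, so it is negative for $2\le q\le8$. This is a contradiction.

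\underline{Case $q\ge9$:} Outside $Z$ we have $s\le\frac54s(1-s)$. Proposition \ref{prop:gap}(2) thus gives
\begin{equation}\label{eq:rhoupper}
\rho\le\mu(Z)+\frac5{12q}.
\end{equation}
Together with \eqref{eq:muZ}, this shows that $\rho\le\frac15+\frac{17}{12q}<\frac25$.

We now use the dual code to improve \eqref{eq:muZ}. Put $\pi\coloneqq\max\{0,\mu(Z)-\frac1q\}$. If $y\in Z^\perp$, then $Z\subseteq y^\perp$, and Proposition \ref{prop:system}(1) gives $\mu(Z)\le\mu(y^\perp)\le\frac1q+s^*(y)$. Hence $s^*\ge\pi$ on $Z^\perp$. Moreover, $\mu^*(Z^\perp)>\frac45$ by Proposition \ref{prop:system}(3). Using Proposition \ref{prop:gap}(2) for $\mu^*$ and $s^*$, and then \eqref{eq:rho}, we find
\[
\frac1{3q}\ge\sum_{y\in Z^\perp}\mu^*(y)s^*(y)(1-s^*(y))\ge\pi\sum_{y\in Z^\perp}\mu^*(y)(1-s^*(y))\ge\pi\Big(\frac45-\rho\Big)\ge\frac{2\pi}5.
\]
So $\pi\le\frac5{6q}$, and \eqref{eq:rholower} and \eqref{eq:rhoupper} yield
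\[
\frac7{q+7}\le\rho\le\frac1q+\frac5{6q}+\frac5{12q}=\frac9{4q}.
\]
This means that $19q\le63$, which contradicts $q\ge9$.
\end{proof}

\begin{example}\label{ex:klein}
For $v\in\Fq^4\setminus\{0\}$, consider the $3$-space $v\wedge\Fq^4$ of $\bigwedge^2\Fq^4$. These spaces are the planes of one family on the Klein quadric. They form an equidistant $(3,1)$-code of size $(q^4-1)/(q-1)$; see \cite[Section 3.1]{etzionraviv}. They have no common point, they span the whole $6$-space, and there are more than $q^3$ of them. By Proposition \ref{prop:stars} they do not form a star. Hence, for $r=2$ and every $q$, the threshold $8q^4/(q-1)$ of Theorem \ref{thm:main} is optimal up to the constant factor.
\end{example}

\section{The sunflower bound and optimal codes}\label{sec:5}

\subsection{Deza's conjecture}
Let $1\le t<k$ and $r=k-t$. By Proposition \ref{prop:stars}, the space $\Fq^{k+r}$ contains a dual sunflower of size $E_q(k+r,r)\ge q^k+1$. It is not a sunflower, because a sunflower in this space has at most $E_q(2r,r)=q^r+1$ members. Thus, as observed in \cite[Section 3.3]{etzionraviv},
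\begin{equation}\label{eq:lower}
M_q(k,t)\ge E_q(2k-t,k-t)\ge q^k+1.
\end{equation}

\begin{theorem}\label{thm:deza}
Let $1\le t<k$.
\begin{enumerate}
\item If $q^{2t-k+1}\ge8$, then
\[
M_q(k,t)\le\frac{q^{k+1}-1}{q-1}.
\]
This applies for all $q$ if $2t\ge k+2$, for $q\ge3$ if $2t=k+1$, and for $q\ge8$ if $2t=k$.
\item If $(q-1)q^{2t-k}\ge8$, then every equidistant $(k,t)$-code with at least $q^k$ members is a sunflower or a dual sunflower, and
\[
M_q(k,t)=E_q(2k-t,k-t).
\]
This applies for all $q$ if $2t\ge k+3$, and for $q\ge9$ if $2t\ge k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $2t-k=k-2r$.

(1) Let $\C$ be an equidistant $(k,t)$-code which is not a sunflower. If it is not a star, then $(q-1)|\C|<8q^{2r}\le q^{k+1}$ by Theorem \ref{thm:main}. If it is a star, then Proposition \ref{prop:stars} and Theorem \ref{thm:spreads} give
\[
|\C|\le E_q(k+r,r)<\frac{q^{k+r}}{q^r-1}\le\frac{q^{k+1}}{q-1}.
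\]
In both cases the integer $(q-1)|\C|$ is at most $q^{k+1}-1$.

(2) The assumption says that $q^k\ge8q^{2r}/(q-1)$. A code with at least $q^k$ members is therefore a star by Theorem \ref{thm:main}, and case (3) of Proposition \ref{prop:stars} cannot occur. The value of $M_q(k,t)$ follows from case (2) of that proposition and from \eqref{eq:lower}.
\end{proof}

\begin{remark}
In the range of Theorem \ref{thm:deza}(2), the extremal codes are precisely the duals, inside a $(2k-t)$-space, of the partial $(k-t)$-spreads of maximum size. Let $c$ be the remainder of $k$ modulo $r$. If $r>(q^c-1)/(q-1)$, which is always true for $c\le1$, then Theorem \ref{thm:spreads} gives the closed formula
\[
M_q(k,t)=\frac{q^{k+r}-q^{r+c}}{q^r-1}+1.
\]
For instance, $M_q(4,2)=q^4+q^2+1$ for all $q\ge9$, while the right-hand side of \eqref{eq:sunflower} exceeds $q^6$.
\end{remark}

For the remaining values of $t$ we obtain the following bounds.

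\begin{corollary}\label{cor:small_t}
If $t\ge1$ and $2t<k$, then
\[
M_q(k,t)<\frac{8q^{2k-2t}}{q-1}.
\]
In particular, $q^k<M_q(k,t)<8q^{k+1}/(q-1)$ when $k=2t+1$, and
\[
M_q(k,1)<\frac8q\Big(\frac{q^k-1}{q-1}\Big)^2\qquad\text{for all }k\ge3.
\]
\end{corollary}

\begin{proof}
We saw in the previous proof that a star which is not a sunflower has fewer than $q^{k+1}/(q-1)$ members. Since $k+1\le2r$, the first claim follows from Theorem \ref{thm:main}. The others follow from \eqref{eq:lower} and from $(q-1)q^{2k-1}\le(q^k-1)^2$.
\end{proof}

Thus a set of planes of a projective space over $\Fq$ which pairwise meet in exactly a point, but have no common point, has $O(q^3)$ elements. We note that for $t=1$ and very small $q$ the bound \eqref{eq:sunflower} remains better than Corollary \ref{cor:small_t}, by a bounded factor.

\subsection{Optimal equidistant codes}
We now fix the ambient space. Gorla and Ravagnani \cite{gorlaravagnani} showed that, for $n\ge3k-1$ and $q$ sufficiently large, the equidistant codes of maximum size are sunflowers, and they derived the dual statement. The next result covers $n\ge3k-2t$ for $q\ge9$, and $n\ge3k-2t+3$ for every $q$.

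\begin{corollary}\label{cor:optimal}
Let $1\le r\le\min\{k,n-k\}$ and $h=\max\{k,n-k\}$, and assume that $(q-1)q^{h-2r}\ge8$. Then the largest size of an equidistant $(k,k-r)$-code in $\Fq^n$ is $E_q(h+r,r)$. Every such code with at least $q^h$ members is a sunflower or a dual sunflower.
\end{corollary}

\begin{proof}
A code with at least $q^h$ members is a star by Theorem \ref{thm:main}. As $h\ge k$, it falls under case (1) or (2) of Proposition \ref{prop:stars}. The larger of the two bounds in those cases is $E_q(h+r,r)>q^h$, and it is attained.
\end{proof}

Gow \cite{gow} proved that a linear space of $k\times h$ matrices of constant rank $r$, where $k\le h$, has at most $q^h$ elements if $q\ge r+1$. For small $r$ the same bound holds without linearity.

\begin{corollary}\label{cor:rank}
Let $1\le r\le k\le h$ and assume that $(q-1)q^{h-2r}\ge8$. The largest size of a set $\mathcal M\subseteq\Fq^{k\times h}$ such that $\rk(X-Y)=r$ for all distinct $X,Y\in\mathcal M$ is $q^h$.
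\end{corollary}

\begin{proof}
Suppose that $|\mathcal M|>q^h$. The row spaces of the matrices $(I_k\mid X)$, with $X\in\mathcal M$, form an equidistant $(k,k-r)$-code in $\Fq^{k+h}$, to which Corollary \ref{cor:optimal} applies. If it is a sunflower, then all the nonzero differences $X-Y$ have the same left kernel. For $v$ outside this kernel the map $X\mapsto vX$ is injective on $\mathcal M$, so $|\mathcal M|\le q^h$. If it is a dual sunflower, then all the nonzero differences have the same row space, and hence the same right kernel. In the same way we get $|\mathcal M|\le q^k$. Both cases are impossible.

Conversely, let $\beta_1,\ldots,\beta_r\in\F_{q^h}$ be $\Fq$-linearly independent, and identify $\F_{q^h}$ with $\Fq^h$. The $q^h$ matrices with rows $\gamma\beta_1,\ldots,\gamma\beta_r,0,\ldots,0$, where $\gamma\in\F_{q^h}$, are pairwise at rank distance $r$.
\end{proof}

\section{Conclusions and open problems}\label{sec:6}

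We studied an equidistant subspace code through the weights of the two codes defined by its intersection systems. This showed that a code of radius $r$ has a center once its size reaches $8q^{2r}/(q-1)$, whatever the dimension of its members. For $2t\ge k$, apart from finitely many pairs $(q,2t-k)$, this proves Deza's conjecture and identifies the largest codes which are not sunflowers.

The following questions are left open by our arguments.

\begin{open}
In the range $2t\ge k$, Theorem \ref{thm:deza} does not decide \eqref{eq:deza} when $2t=k$ and $q\le7$, or when $2t=k+1$ and $q=2$. Does it hold in these cases? It would be enough to replace the constant $8$ in Theorem \ref{thm:main} by $2$. The $20$ planes of $\PG(5,2)$ found in \cite{bartolipavese} show that the constant must exceed $5/4$.
\end{open}

\begin{open}
Fix $r\ge3$ and let $q$ grow. What is the order of the largest equidistant code of radius $r$ which is not a star? It is at least $q^{r+1}$ by the Pl\"ucker construction of \cite{etzionraviv}, and at most $q^{2r-1}$ by Theorem \ref{thm:main}.
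\end{open}

\begin{thebibliography}{99}

\bibitem{bartolipavese} D.~Bartoli and F.~Pavese. A note on equidistant subspace codes. \emph{Discrete Appl. Math.}, 198:291--296, 2016.

\bibitem{brsv} D.~Bartoli, A.-E.~Riet, L.~Storme, and P.~Vandendriessche. Improvement to the sunflower bound for a class of equidistant constant dimension subspace codes. \emph{J. Geom.}, 112, 2021.

\bibitem{beutelspacher} A.~Beutelspacher. Partial spreads in finite projective spaces and partial designs. \emph{Math. Z.}, 145:211--229, 1975.

\bibitem{bem} A.~Beutelspacher, J.~Eisfeld, and J.~M\"uller. On sets of planes in projective spaces intersecting mutually in one point. \emph{Geom. Dedicata}, 78(2):143--159, 1999.

\bibitem{bdd} A.~Blokhuis, M.~De~Boeck, and J.~D'haeseleer. On the sunflower bound for $k$-spaces, pairwise intersecting in a point. \emph{Des. Codes Cryptogr.}, 90:2101--2111, 2022.

\bibitem{deza} M.~Deza. Une propri\'et\'e extr\'emale des plans projectifs finis dans une classe de codes \'equidistants. \emph{Discrete Math.}, 6:343--352, 1973.

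\bibitem{dezafrankl} M.~Deza and P.~Frankl. Every large set of equidistant $(0,+1,-1)$-vectors forms a sunflower. \emph{Combinatorica}, 1:225--231, 1981.

\bibitem{eisfeld} J.~Eisfeld. On sets of $n$-dimensional subspaces of projective spaces intersecting mutually in an $(n-2)$-dimensional subspace. \emph{Discrete Math.}, 255:81--85, 2002.

\bibitem{etzionraviv} T.~Etzion and N.~Raviv. Equidistant codes in the Grassmannian. \emph{Discrete Appl. Math.}, 186:87--97, 2015.

\bibitem{fournier} J.~J.~F.~Fournier. Sharpness in Young's inequality for convolution. \emph{Pacific J. Math.}, 72:383--397, 1977.

\bibitem{gorlaravagnani} E.~Gorla and A.~Ravagnani. Equidistant subspace codes. \emph{Linear Algebra Appl.}, 490:48--65, 2016.

\bibitem{gow} R.~Gow. A dimension bound for constant rank subspaces of matrices over a finite field. arXiv:1501.02721, 2015.

\bibitem{kk} R.~K\"otter and F.~R.~Kschischang. Coding for errors and erasures in random network coding. \emph{IEEE Trans. Inform. Theory}, 54(8):3579--3591, 2008.

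\bibitem{kurz} S.~Kurz. Constructions and bounds for subspace codes. arXiv:2112.11766, 2021.

\bibitem{nastasesissokho} E.~L.~N\u{a}stase and P.~A.~Sissokho. The maximum size of a partial spread in a finite projective space. \emph{J. Combin. Theory Ser. A}, 152:353--362, 2017.

\bibitem{nsz} A.~Neri, P.~Santonastaso, and F.~Zullo. The geometry of one-weight codes in the sum-rank metric. \emph{J. Combin. Theory Ser. A}, 194:105703, 2023.

\end{thebibliography}

\end{document}
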